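# Exact hypotheses for the recognition of universal central extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casas and Van der Linden proved that a central extension $U\to A$, relative to a Birkhoff subcategory $\mathcal B$ of a semi-abelian category $\mathcal A$ with enough projectives, is universal if and only if $H_1(U)=H_2(U)=0$. They assume that $\mathcal A$ satisfies a condition (UCE) and that $\mathcal B$ contains all abelian objects, and they ask when (UCE) holds. We prove a recognition theorem that needs neither assumption, compute $H_2(U)$ in general, and determine exactly when their statement is true. For homogeneous varieties of linear algebras, we show that (UCE) is equivalent to finitely many identities of an explicit shape. For arbitrary finitely based varieties of $\Omega$-groups, we show that it is $\Pi^1_1$-complete.

## 1. Introduction

Let $\mathcal A$ be a semi-abelian category and $\mathcal B$ a Birkhoff subcategory with reflector $I$. The words *central* and *perfect*, the homology objects $H_1=I$ and $H_2$, and the commutator $[K,X]$ of a normal subobject $K\lhd X$ are relative to $\mathcal B$, as in [5]. The *absolute case* is $\mathcal B=\mathrm{Ab}(\mathcal A)$.

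### Known results

Condition (UCE) says that, in the absolute case, a composite of central extensions $C\to B\to A$ is central whenever $B$ is perfect.

**Theorem** (Casas–Van der Linden [5, Theorem 4.4]). *Suppose that $\mathcal A$ has enough projectives and satisfies (UCE), and that $\mathrm{Ab}(\mathcal A)\subseteq\mathcal B$. Then a central extension $U\to A$ is universal if and only if $H_1(U)=H_2(U)=0$.*

They show that neither (UCE) nor the inclusion can simply be omitted, and that (UCE) is necessary in the absolute case. They ask when (UCE) holds, noting that no elementary characterisation is known.

The best general answer I know is a sufficient condition of Gray and Van der Linden [7]: peri-abelian categories satisfy (UCE).

A related line of work concerns Grün's lemma, which says that $Z_2(P)=Z(P)$ for a perfect group $P$. It holds for two-sided skew braces but not for all skew braces [12, 1]. Wires [13] characterises this equality for an individual perfect semiassociative Mal'cev algebra, by conditions on its second centre. He asks for a description of the algebras for which it holds unconditionally.

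### New results

For $K\lhd X$ put
$$\gamma_0(K,X)=K,\qquad \gamma_{n+1}(K,X)=[\gamma_n(K,X),X].$$
An extension $X\to A$ with kernel $K$ has *class $\le n$* if $\gamma_n(K,X)=0$. Equivalently, it is a composite of $n$ central extensions. It is *$n$-universal* if it is initial among the extensions of $A$ of class $\le n$. For $n\ge1$ consider two statements.

* $(\mathrm R_n)$ An extension $U\to A$ of class $\le n$ is $n$-universal if and only if $H_1(U)=H_2(U)=0$.
* $(\mathrm G_n)$ $\gamma_n(K,P)=\gamma_{n+1}(K,P)$ whenever $P$ is perfect and $K\lhd P$.

Thus $(\mathrm R_1)$ is the conclusion of Casas and Van der Linden. For a variety, the absolute case of $(\mathrm G_1)$ is Grün's lemma.

**Theorem A.** *Let $\mathcal A$ be semi-abelian with enough projectives, let $\mathcal B$ be any Birkhoff subcategory, and let $n\ge 1$.*

1. *An extension $U\to A$ of class $\le n$ satisfies $H_1(U)=H_2(U)=0$ if and only if it is $(n+1)$-universal.*
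2. *Every perfect object $A$ is a quotient $S/N$ with $H_1(S)=H_2(S)=0$. For any such presentation, $U_n=S/\gamma_n(N,S)\to A$ is the $n$-universal extension, and*
$$H_2(U_n)\cong\gamma_n(N,S)/\gamma_{n+1}(N,S).$$
3. *$(\mathrm R_n)$ holds if and only if $(\mathrm G_n)$ holds.*

The absolute case of part 3 with $n=1$ is an easy reformulation of the results of [5]; see Proposition 3.3. The next three theorems answer the question of when the condition holds in a variety. At the level of varieties, they also address the question of Wires.

Let $\mathcal A$ be a finitary semi-abelian variety and $\mathcal B$ a subvariety. A *$\mathcal B$-sequence* is a sequence $F_0\to F_1\to\cdots$ of finitely generated free algebras of $\mathcal A$, in which each map sends every generator to a term that vanishes identically in $\mathcal B$. Given a set $\Sigma$ of free generators of $F_0$, let $N_i$ be the normal closure of its image in $F_i$.

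**Theorem B.** *$(\mathrm R_n)$ holds if and only if, for every $\mathcal B$-sequence and every $\Sigma$, each element of $\gamma_n(N_0,F_0)$ is mapped into $\gamma_{n+1}(N_i,F_i)$ for some $i$.*

For linear algebras this becomes a finite condition. Consider modules over a commutative ring, equipped with a finite nonempty set $\Omega$ of multilinear operations, each of arity at least $2$. A variety of such algebras is *homogeneous* if the multihomogeneous components of its identities are identities. This covers all varieties over infinite fields and all varieties defined by multilinear identities. Define
$$s_0=x,\qquad s_{h+1}=\sum_{\omega\in\Omega}\omega(s_h,\dots,s_h),$$
where all copies of $s_h$ have disjoint variables. Call a polynomial $w(z;\mathbf x)$ *deep* if it is a linear combination, possibly zero, of monomials in which $z$ occurs exactly once and lies inside at least two operation symbols.

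**Theorem C.** *A homogeneous variety satisfies (UCE) if and only if there is an $h\ge0$ such that, for every $\omega\in\Omega$ of arity $p$ and every $1\le i\le p$, it satisfies an identity*
$$\omega\big(s_h(\mathbf x^1),\dots,s_h(\mathbf x^p)\big)=w_{\omega,i}\big(s_h(\mathbf x^i);\,(\mathbf x^j)_{j\ne i}\big)\tag{1}$$
*with $w_{\omega,i}$ deep. Here $\mathbf x^1,\dots,\mathbf x^p$ are disjoint tuples of variables.*

In particular, (UCE) is semidecidable for finitely based varieties of this kind over $\mathbb Q$. The general case is very different.

**Theorem D.** *The set of finite equational presentations of varieties of $\Omega$-groups that satisfy (UCE) is $\Pi^1_1$-complete. This holds already for one fixed finite signature. The same is true of the absolute case of each $(\mathrm R_n)$.*

Hence no arithmetical, or even hyperarithmetical, condition on the defining identities is equivalent to (UCE). In this sense the quantifier over infinite sequences in Theorem B cannot be removed.

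**Corollary E.**

1. *Jordan algebras and Malcev algebras over a field of characteristic $\ne2$, and Moufang loops, satisfy (UCE). None of these varieties is peri-abelian.*
2. *Let $\mathcal A$ be a semi-abelian variety satisfying (UCE) whose abelian objects are the modules over a commutative Noetherian domain. A subvariety $\mathcal B$ satisfies $(\mathrm R_1)$ if and only if it contains either all or none of the nonzero abelian objects.*

Part 2 applies, for example, to all subvarieties of groups, nonunital rings, Lie rings and Moufang loops.

## 2. Preliminaries

Let $V(X)$ be the kernel of the unit $\eta_X\colon X\to I(X)$. The functor $V$ preserves regular epimorphisms, and $X$ is perfect exactly when $V(X)=X$. If $e_0,e_1\colon E\to X$ is the kernel pair of $X\to X/K$, then
$$[K,X]=e_1\big(V(E)\wedge \operatorname{Ker}e_0\big).\tag{2}$$
This is a normal subobject of $X$ contained in $K$. Trivial and central extensions are stable under pullback, trivial extensions compose, and split central extensions are trivial. See [8] and [5, §§1.4, 2.1]. We use the following facts.

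**(F1)** The extension $X\to X/K$ is central if and only if $[K,X]=0$, if and only if $V(e_0)=V(e_1)$ [5, §2.1]. Consequently, *two morphisms $T\to X$ that become equal after composition with a central extension agree on $V(T)$.*

**(F2)** If $f\colon X\to Y$ maps $K\lhd X$ into $L\lhd Y$, then $f(\gamma_n(K,X))\le\gamma_n(L,Y)$. Equality holds if $f$ is a regular epimorphism and $f(K)=L$.

It suffices to see this for $n=1$. The inequality is the functoriality of (2). In the second situation, the induced map $E\to E'$ of kernel pairs is a regular epimorphism. So $V(E)\to V(E')$ and $V(X)\to V(Y)$ are regular epimorphisms forming a morphism of split epimorphisms. In a semi-abelian category such a morphism induces a regular epimorphism on kernels.

**(F3)** Call $S$ *superperfect* if it is perfect and every central extension of $S$ splits. Then $\operatorname{Hom}(S,f)$ is bijective for every central extension $f$: surjectivity follows by pulling back and splitting, and injectivity follows from (F1). Hence $\operatorname{Hom}(S,f)$ is bijective for every extension $f$ of finite class.

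**(F4)** If $u\colon U\to A$ is $n$-universal, then $U$ and $A$ are perfect. Indeed, $A\times I(U)\to A$ is central, so $\langle u,\eta_U\rangle=\langle u,0\rangle$. This is the argument of [5, Lemma 1.8].

**(F5)** If $\mathcal A$ has enough projectives, every perfect object $A$ has a universal central extension, and its kernel is $H_2(A)$ [5, Theorem 2.9]. Hence $S$ is superperfect if and only if $H_1(S)=H_2(S)=0$.

In the absolute case, $X\to X/K$ is central exactly when the inclusion of $K$ and the identity of $X$ extend to a morphism $K\times X\to X$. In that case $K$ is abelian, and $e_0$ is isomorphic to the projection $K\times X\to X$ (see [3, 7]). Therefore, for an $\Omega$-group $X$, the absolute commutator $[K,X]$ is the ideal generated by the elements
$$-k-x+k+x,\qquad \omega(\mathbf k+\mathbf x)-\omega(\mathbf x)-\omega(\mathbf k),\tag{3}$$
where $\omega\in\Omega$, the entries $k,\mathbf k$ come from $K$, and $x,\mathbf x$ come from $X$.

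## 3. The general recognition theorem

The key step is to replace projective presentations by superperfect ones. The construction is a categorical form of a familiar device from group theory: impose relations equating each generator with a product of commutators.

**Lemma 3.1.** *If $\mathcal A$ has enough projectives, every perfect object $A$ is a regular quotient of a superperfect object.*

*Proof.* Let $p\colon F\to A$ be a regular epimorphism with $F$ projective. Its restriction $V(F)\to V(A)=A$ is a regular epimorphism. So there is a morphism $\varphi\colon F\to F$ that factors through $V(F)$ and satisfies $p\varphi=p$.

Let $q\colon F\to S$ be the coequaliser of $\varphi$ and $1_F$. Then $p$ induces a regular epimorphism $S\to A$. Also
$$\eta_Sq=\eta_Sq\varphi=I(q)\eta_F\varphi=0,$$
so $S$ is perfect.

Let $f\colon X\to S$ be central, and choose $g\colon F\to X$ with $fg=q$. Then $fg\varphi=q$ too. By (F1), $g$ and $g\varphi$ agree on $V(F)$. Since $\varphi$ factors through $V(F)$, we get $g\varphi=g\varphi\varphi$. Hence $g\varphi=sq$ for some $s\colon S\to X$. Finally $fsq=q$, so $fs=1_S$. ∎

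### Proof of Theorem A

*Part 2.* The presentation exists by Lemma 3.1 and (F5). Take any such presentation and write $\gamma_m=\gamma_m(N,S)$. By (F2), the extension $S/\gamma_n\to A$ has class $\le n$.

Let $X\to A$ have class $\le n$ and kernel $K$. By (F3) there is a unique $g\colon S\to X$ over $A$. It maps $N$ into $K$, so $g(\gamma_n)\le\gamma_n(K,X)=0$. Thus $g$ factors uniquely through $S/\gamma_n$. This proves $n$-universality.

Now apply the case $n=1$ to the presentation $U_n=S/\gamma_n$. It shows that $S/\gamma_{n+1}\to S/\gamma_n$ is the universal central extension of $U_n$. By (F5), its kernel $\gamma_n/\gamma_{n+1}$ is $H_2(U_n)$.

*Part 1.* Let $u\colon U\to A$ have class $\le n$. If $U$ is superperfect, then $u$ is $m$-universal for every $m\ge n$, by (F3).

Conversely, suppose that $u$ is $(n+1)$-universal. By (F4) and part 2, we may identify $u$ with $S/\gamma_{n+1}\to A$. This extension has class $\le n$, so $\gamma_n=\gamma_{n+1}$ by (F2). Therefore $U\cong U_n$ is perfect and $H_2(U)=0$.

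*Part 3.* The "if" half of $(\mathrm R_n)$ always holds, by (F3). Under $(\mathrm G_n)$, the "only if" half follows from (F4) and part 2.

Assume $(\mathrm R_n)$, and let $K\lhd P$ with $P$ perfect. Choose a regular epimorphism $q\colon S\to P$ with $S$ superperfect, and put $N=q^{-1}(K)$. The extension $S/\gamma_n(N,S)\to P/K$ is $n$-universal, so the second homology of its domain vanishes. Part 2 gives $\gamma_n(N,S)=\gamma_{n+1}(N,S)$. Applying $q$ and (F2) gives $\gamma_n(K,P)=\gamma_{n+1}(K,P)$. ∎

### Comparison with (UCE)

The next three statements need no projectives. The first two adapt [5, Lemma 2.8 and Propositions 4.3, 4.6].

**Lemma 3.2.** *If $X\to A$ is central and $A$ is perfect, then $V(X)$ is perfect and maps onto $A$.*

*Proof.* Put $Y=V(X)$. It maps onto $V(A)=A$. The projections of $T=X\times_AY$ onto $X$ and $Y$ are regular epimorphisms. Regarded as morphisms into $X$, they agree on $V(T)$ by (F1). Taking images gives $V(X)=V(Y)$. ∎

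**Proposition 3.3.** *$(\mathrm G_1)$ holds if and only if every composite of central extensions $C\to B\to A$ with $B$ perfect is central. In particular, (UCE) is the absolute case of $(\mathrm G_1)$. Under $(\mathrm G_1)$, a central extension is universal if and only if its domain is superperfect.*

*Proof.* The composition property, applied to
$$P/\gamma_2(K,P)\to P/\gamma_1(K,P)\to P/K,$$
gives $(\mathrm G_1)$.

Conversely, assume $(\mathrm G_1)$ and put $Y=V(C)$. By Lemma 3.2, $Y$ is perfect and maps onto $B$. The extension $Y\to A$ has class $\le2$ by (F2), so it is central. The extension $T=C\times_BY\to Y$ is central and split, hence trivial. Pulling $T\to Y\to A$ back along an extension that trivialises $Y\to A$ gives a composite of trivial extensions. So $T\to A$ is central. Its quotient $C\to A$ is central by (F2).

For the last claim, let $u\colon U\to A$ be universal and let $f\colon X\to U$ be central. Then $U$ is perfect, so $uf$ is central. Hence there is an $s$ with $ufs=u$, and uniqueness gives $fs=1_U$. The converse is (F3). ∎

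**Lemma 3.4.** *Let $P$ be $\mathcal B$-perfect and $K\lhd P$. Then $P\to P/K$ is $\mathcal B$-central if and only if it is absolutely central and $K\in\mathcal B$.*

*Proof.* A $\mathcal B$-central extension with $\mathcal B$-perfect domain is absolutely central [5, Proposition 2.12]. Its kernel lies in $\mathcal B$, because (2) gives $V(K)\le[K,P]$. Conversely, under the two conditions, $e_0$ is the projection $K\times P\to P$. This is a pullback of the $\mathcal B$-trivial extension $K\to0$. ∎

Suppose that $\mathrm{Ab}(\mathcal A)\subseteq\mathcal B$ and that $P$ is $\mathcal B$-perfect. Then $P$ is absolutely perfect. Lemma 3.4, applied to the quotients of $P$, shows that the relative and absolute commutators $[K,P]$ coincide. So (UCE) implies $(\mathrm G_1)$ for $\mathcal B$, and Theorem A contains the theorem of Casas and Van der Linden.

### Proof of Corollary E(2)

Let $D$ be the domain. The abelian objects in $\mathcal B$ are the modules annihilated by some ideal $J\subseteq D$. The case $J=0$ has just been treated.

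Let $J=D$, and let $K\lhd P$ with $P$ perfect. By Lemma 3.4, the object $K/[K,P]$ is abelian and belongs to $\mathcal B$, so it is zero. Thus $(\mathrm G_1)$ holds.

Let $0\ne J\ne D$. The fraction field $Q$ satisfies $JQ=Q$, so it is $\mathcal B$-perfect. Formula (2) gives $\gamma_n(D,Q)=J^n$. By Nakayama's lemma $J\neq J^2$, so $(\mathrm G_1)$ fails. ∎

## 4. Varieties: proof of Theorem B

Colimits of free groups along commutator substitutions are a standard source of acyclic groups; see Berrick and Casacuberta [2]. We use their analogues as test objects.

In a finitary variety, filtered colimits commute with finite limits, quotients, images and $I$. By (2), the construction $\gamma_m(K,X)$ therefore commutes with filtered colimits of pairs $K\lhd X$. Varieties have enough projectives, so we may replace $(\mathrm R_n)$ by $(\mathrm G_n)$.

Assume $(\mathrm G_n)$. Given a $\mathcal B$-sequence and $\Sigma$, put $P=\varinjlim F_i$ and $N=\varinjlim N_i$. The maps $I(F_i)\to I(F_{i+1})$ are zero, so $P$ is perfect. An element $c\in\gamma_n(N_0,F_0)$ maps into
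$$\gamma_n(N,P)=\gamma_{n+1}(N,P)=\varinjlim\gamma_{n+1}(N_i,F_i).$$
Hence it maps into $\gamma_{n+1}(N_i,F_i)$ for some $i$.

Conversely, assume the condition on sequences. Let $P$ be perfect, $K\lhd P$, and $\bar c\in\gamma_n(K,P)$. The free algebra on the disjoint union $K\sqcup P$ maps onto $P$, and the normal closure of the first set of generators maps onto $K$. By (F2) and compatibility with filtered colimits, there are:

* a finitely generated free algebra $F_0$ with a morphism $g_0\colon F_0\to P$;
* a set $\Sigma$ of its generators with $g_0(\Sigma)\subseteq K$;
* an element $c\in\gamma_n(N_0,F_0)$ with $g_0(c)=\bar c$.

Suppose that $g_i\colon F_i\to P$ has been constructed. Since $P=V(P)$, the image of each generator is a value of a term that vanishes in $\mathcal B$. Write these terms in disjoint variables, and let $F_{i+1}$ be free on those variables. The terms define $\varphi_i\colon F_i\to F_{i+1}$. The chosen values of the variables define $g_{i+1}\colon F_{i+1}\to P$ with $g_{i+1}\varphi_i=g_i$.

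This gives a $\mathcal B$-sequence with $g_i(N_i)\le K$ for all $i$. For some $i$, the image of $c$ lies in $\gamma_{n+1}(N_i,F_i)$. By (F2), $\bar c\in\gamma_{n+1}(K,P)$. ∎

## 5. Linear algebras and Moufang loops

From now on we work in the absolute case.

### Proof of Theorem C

By (3), $[K,P]$ is the span of the values of the operations having at least one argument in $K$. In particular, a deep polynomial takes values in $\gamma_2(K,P)$ when $z\in K$.

*Sufficiency.* Let $P$ be perfect and $K\lhd P$. By induction on $h$, the values of $s_h$ span $P$. For the inductive step, isolate a summand of $s_{h+1}$ by setting the other variables equal to zero, and use multilinearity.

Fix values of the variables $\mathbf x^j$ for $j\ne i$, and let $a_j$ be the resulting value of $s_h(\mathbf x^j)$. By (1), the linear maps
$$z\mapsto\omega(a_1,\dots,a_{i-1},z,a_{i+1},\dots,a_p),\qquad z\mapsto w_{\omega,i}\big(z;(\mathbf x^j)_{j\ne i}\big)$$
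agree on the values of $s_h$, and hence on $P$. So the first map sends $K$ into $\gamma_2(K,P)$. The $a_j$ range over a spanning set, so $\gamma_1(K,P)=\gamma_2(K,P)$. This direction does not use homogeneity.

*Necessity.* Fix $\omega$ and $i$. Let $F_0$ be free on $x_1,\dots,x_p$, and take $\Sigma=\{x_i\}$. Define $F_h\to F_{h+1}$ by replacing every generator with a copy of $s_1$ in new variables. This is an $\mathrm{Ab}(\mathcal A)$-sequence, and $x_j$ maps to $s_h(\mathbf x^j)\in F_h$.

Apply Theorem B to $\omega(x_1,\dots,x_p)\in\gamma_1(N_0,F_0)$. For some $h$, the left side of (1) lies in $\gamma_2(N_h,F_h)$. Since $N_h$ is the ideal generated by $s_h(\mathbf x^i)$, we obtain an identity
$$\omega\big(s_h(\mathbf x^1),\dots,s_h(\mathbf x^p)\big)=w\big(s_h(\mathbf x^i);\mathbf x^1,\dots,\mathbf x^p\big)\tag{4}$$
with $w$ deep. We must remove $\mathbf x^i$ from the parameters of $w$.

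Give a variable of $\mathbf x^i$ the weight $1/(p_1\cdots p_h)$, where $p_1,\dots,p_h$ are the arities of the operations enclosing it in $s_h$. Give all other variables weight $0$. Every monomial of $s_h(\mathbf x^i)$ then has total weight $1$, and so does the left side of (4).

A monomial of $w$ contributes terms of weight $1$ if none of its parameters belongs to $\mathbf x^i$. Otherwise it contributes only terms of weight greater than $1$. By homogeneity, the weight-one part of (4) is an identity, and it has the form (1).

Substituting copies of $s_1$ for all variables turns an identity (1) for $h$ into one for $h+1$. There are finitely many pairs $(\omega,i)$, so one $h$ works for all of them. ∎

**Example.** Medial algebras over a field, defined by $(ab)(cd)=(ac)(bd)$, do not satisfy (UCE). The defining identity only identifies monomials, and it preserves the depth of every variable. In (1), the variables $\mathbf x^i$ have depth $h+1$ in the single monomial on the left, and depth at least $h+2$ on the right. So (1) cannot hold.

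### Proof of Corollary E(1)

*Jordan and Malcev algebras.* The linearised Jordan identity can be written
$$((ab)c)z=(ab)(cz)+(bz)(ca)+(za)(cb)-((bz)c)a-((za)c)b.$$
Sagle's identity for Malcev algebras [11] can be written
$$((ab)c)z=(zb)(ac)-((za)b)c-((bc)z)a-((cz)a)b.$$
Both right sides are deep. Replace $c$ by a product of two variables and $z$ by a copy of $s_2$. Together with commutativity or anticommutativity, this gives (1) with $h=2$.

In a peri-abelian category, the Higgins commutator of a normal subobject with itself is normal [7, §2]. For algebras, this says that the square of an ideal is an ideal.

Take the free commutative, respectively anticommutative, algebra on $a,b,x$, modulo all monomials of degree at least $4$. It is a Jordan, respectively Malcev, algebra. Let $K$ be the ideal generated by $a$ and $b$. The component of $K^2$ that is multilinear in $a,b,x$ is spanned by $(ax)b$ and $(bx)a$. Thus $ab\in K^2$ but $(ab)x\notin K^2$. So neither variety is peri-abelian.

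*Moufang loops.* By the description of centrality in §2, a normal subloop is central exactly when it lies in the usual centre. We use two facts from [4, Chapter VII].

* The left, middle and right nuclei of a Moufang loop coincide.
* The inner mapping $\theta(y)=((yz)x)(zx)^{-1}$ is a pseudo-automorphism whose companion $c$ is the commutator of $z$ and $x$. That is, $\theta(a)(\theta(b)c)=\theta(ab)c$ for all $a,b$.

Let $P$ be a perfect Moufang loop and $K\lhd P$. After passing to a quotient, we may assume $\gamma_2(K,P)=0$, and we must show $K\le Z(P)$. By (F1), an automorphism of $P$ that induces the identity on $P/Z(P)$ is the identity.

Let $z\in K$ and $x\in P$. Since $z$ is central modulo $Z(P)$, the companion $c$ is central, so $\theta$ is an automorphism. It induces the identity on $P/Z(P)$, so $\theta=1$. Hence $(yz)x=y(zx)$ for all $x,y$, and $z$ lies in the nucleus. Conjugation by $z$ is therefore an automorphism. It too induces the identity on $P/Z(P)$, so it is the identity. Thus $z\in Z(P)$.

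In a peri-abelian category, a normal subobject that is an abelian object induces an abelian congruence [7, §2]. Drápal and Vojtěchovský [6] construct Moufang loops in which this fails. ∎

## 6. Complexity: proof of Theorem D

By Theorem A and Proposition 3.3, it suffices to treat the absolute case of $(\mathrm G_n)$.

### The upper bound

In a finitely based variety, equality of terms is recursively enumerable. By (3), so is membership in each ideal $\gamma_m(N_i,F_i)$ or $V(F_i)$, uniformly in the finite data defining it. A sequence of substitutions is coded by a function $\mathbb N\to\mathbb N$. Theorem B therefore expresses $(\mathrm G_n)$ by one universal function quantifier followed by an arithmetical formula. So the property is $\Pi^1_1$.

### An auxiliary ring

Well-foundedness of recursive trees is $\Pi^1_1$-complete [10, Chapter 16]. Coding nodes by integers gives a decidable relation $m'\prec_e m$ on triples of natural numbers such that
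$$\mathrm{WF}=\{e:\text{there is no infinite sequence }m_0\succ_e m_1\succ_e\cdots\}$$
is $\Pi^1_1$-complete.

**Lemma 6.1.** *There are a finitely presented unital $\mathbb F_2$-algebra $\Lambda$, an element $\hat a\in\Lambda$, and a computable sequence of elements $\hat t_e\in\Lambda$ such that:*

1. *$\hat t_e\hat a^m\hat t_e\hat a^{m'}\hat t_e=0$ unless $m'\prec_e m$;*
2. *$\hat a^{m_0}\hat t_e\cdots\hat a^{m_k}\hat t_e\ne0$ whenever $m_0\succ_e\cdots\succ_e m_k$.*

*Proof.* In the free semigroup on $a,b,p,q$, put $t_e=pb^eq$. Call the word $t_ea^mt_ea^{m'}t_e$ *forbidden* if $m'\not\prec_e m$. Let $M$ be the quotient that identifies all words containing a forbidden factor with a zero element $\theta$. It is finitely generated and has decidable word problem.

Murskii's theorem [9] says that every finitely generated, recursively presented semigroup embeds in a finitely presented semigroup. Embed $M$ in such a semigroup, adjoin an identity, and let $\Lambda$ be the resulting monoid algebra over $\mathbb F_2$.

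For $u\in M$ put $\hat u=u-\theta$. Then $\hat u\hat v=\widehat{uv}$, and $\hat u=0$ exactly when $u=\theta$. This proves 1. In the word $a^{m_0}t_e\cdots a^{m_k}t_e$, the only factors of the form $t_{e'}$ are the displayed ones. So it has no forbidden factor when $m_0\succ_e\cdots\succ_e m_k$. This proves 2. ∎

### The varieties $\mathcal A_e$

An algebra of $\mathcal A_e$ is an $\mathbb F_2$-vector space $P=C\oplus X\oplus Y\oplus W$ with the following structure.

* $C$ is a Boolean ring, not required to have a unit.
* $Y$ is a left $\Lambda$-module and a $C$-module, and the two actions commute.
* There are linear maps $\alpha\colon X\to X$ and $r\colon X\to Y$.
* There are bilinear maps $\tau\colon C\times X\to X$, $\ \beta\colon X\times X\to W$ and $\delta\colon X\times W\to W$.
* There is a function $\sigma\colon Y\to C$, not required to be linear, with $\sigma(0)=0$.

We impose the identities
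$$r(\alpha x)=\hat a\,r(x),\qquad r(\tau(c,x))=c\,\hat t_e\,r(x),\qquad \tau(c,x)=\tau\big(c\,\sigma(r(x)),x\big).\tag{5}$$
The last of these gives the implication
$$r(x)=0\ \Longrightarrow\ \tau(C,x)=0.\tag{6}$$

To regard this as a one-sorted variety, include the four projections as linear operations, and extend every other operation to $P$ by projecting its arguments. The action of $\Lambda$ needs one operation per generator and finitely many identities. Thus $\mathcal A_e$ is a finitely based variety of $\Omega$-groups. Its signature is independent of $e$, and its identities are computable from $e$. Every ideal is the direct sum of its four components.

Since $(\mathrm G_1)$ implies every $(\mathrm G_n)$, the next two lemmas complete the proof of Theorem D.

**Lemma 6.2.** *If $e\in\mathrm{WF}$, then $\mathcal A_e$ satisfies $(\mathrm G_1)$.*

*Proof.* Let $P$ be perfect. We first show that $X=0$. For finite sequences $u$ of natural numbers, define subspaces of $X$ by
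$$X_\varnothing=X,\qquad X_{m,u}=\alpha^m\tau(C,X_u),$$
where $\tau(C,X_u)$ denotes the span of the values.

The subspace $X'=\sum_mX_m$ is stable under $\alpha$ and contains all values of $\tau$. Hence $C\oplus X'\oplus Y\oplus W$ is an ideal with abelian quotient. Since $P$ is perfect, $X=X'$. By linearity, $X_u=\sum_mX_{u,m}$ for every $u$.

Suppose $X\neq0$. Then we can choose $m_0,m_1,\dots$ with $X_{m_0,\dots,m_k}\ne0$ for all $k$. This forces $X_{m_i,m_{i+1},m_{i+2},m_{i+3}}\ne0$ for all $i$. By (6) and (5),
$$0\ne r\big(X_{m_{i+1},m_{i+2},m_{i+3}}\big)\subseteq \hat a^{m_{i+1}}\hat t_e\,\hat a^{m_{i+2}}\hat t_e\,\hat a^{m_{i+3}}\hat t_e\,Y.$$
Lemma 6.1 gives $m_{i+3}\prec_e m_{i+2}$ for all $i$. This contradicts $e\in\mathrm{WF}$, so $X=0$.

Now $\beta$ and $\delta$ vanish, so $W$ is an abelian quotient of $P$. Hence $W=0$ and $P=C\oplus Y$.

Let $K\lhd P$. After passing to a quotient, assume $\gamma_2(K,P)=0$. If $k\in K\cap C$, then $k=(kk)k\in\gamma_2(K,P)$. So $K\cap C=0$ and $K\subseteq Y$. For $k\in K$, $c\in C$ and $y\in Y$ we now have
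$$ck=c(ck)\in\gamma_2(K,P)=0,\qquad \sigma(y+k)-\sigma(y)\in K\cap C=0.$$
In particular $\sigma(k)=0$. All the generators (3) vanish, so $\gamma_1(K,P)=0$. ∎

**Lemma 6.3.** *If $e\notin\mathrm{WF}$, then $\mathcal A_e$ satisfies no $(\mathrm G_n)$.*

*Proof.* Choose $m_0\succ_e m_1\succ_e\cdots$ and put $\ell_i=\hat a^{m_i}\hat t_e$. Let $Y$ be the colimit of the left $\Lambda$-modules
$$\Lambda\xrightarrow{\ \cdot\ell_0\ }\Lambda\xrightarrow{\ \cdot\ell_1\ }\Lambda\longrightarrow\cdots,$$
and let $v_i$ be the image of $1$ from the $i$-th copy. Then $v_i=\ell_iv_{i+1}$. By Lemma 6.1, $v_0\ne0$.

Let $X$ be the smallest subspace of $Y$ that contains all $v_i$ and is stable under $\hat a$ and $\hat t_e$. Let $r$ be the inclusion, and let $C=\mathbb F_2$ act by scalars. Define
$$\alpha x=\hat ax,\qquad \tau(c,x)=c\,\hat t_ex,\qquad \sigma(y)=1\iff y\ne0.$$
The identities (5) hold, the last one because $r$ is injective.

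Choose a linear form $\lambda$ on $X$ with $\lambda(v_0)=1$. Let $W$ have basis $z_0,z_1,\dots$, and put
$$\beta(x,x')=\lambda(x)\lambda(x')z_0,\qquad \delta(x,z_j)=\lambda(x)z_{j+1}.$$
This defines an algebra $P=C\oplus X\oplus Y\oplus W$ of $\mathcal A_e$.

The ideal $V(P)$ contains all values of the bilinear operations, so it contains $C$, $Y$ and $W$. Its component in $X$ contains $\tau(1,X)=\hat t_eX$ and is stable under $\alpha$. It therefore contains every $v_i$ and is stable under $\hat a$ and $\hat t_e$, so it equals $X$. Thus $P$ is perfect.

Finally, $W$ is an ideal, and (3) gives
$$\gamma_n(W,P)=\operatorname{span}(z_n,z_{n+1},\dots).$$
This sequence is strictly decreasing. ∎

**Remark 6.4.** The conditions $(\mathrm R_1)\Rightarrow(\mathrm R_2)\Rightarrow\cdots$ are all distinct, even in the absolute case. Consider the variety of $\mathbb F_2$-vector spaces $C\oplus W_0\oplus\dots\oplus W_n$ with a Boolean ring structure on $C$ and bilinear maps $C\times C\to W_0$ and $C\times W_j\to W_{j+1}$ for $j<n$.

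If $\gamma_{n+2}(K,P)=0$, then $K\cap C=0$, because its elements are idempotent. Then $K\subseteq\bigoplus_j W_j$, so $\gamma_{n+1}(K,P)=0$. Hence $(\mathrm G_{n+1})$ holds.

Now let every summand be $\mathbb F_2$ and every bilinear map be multiplication. This algebra is perfect, and the ideal $K=\bigoplus_jW_j$ has $\gamma_n(K,P)=W_n\ne0=\gamma_{n+1}(K,P)$. Hence $(\mathrm G_n)$ fails.
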